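\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Remark{\medskip\noindent{\bf Remark: }}
\def\Remarks{\medskip\noindent{\bf Remarks: }}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bo}{\mathrm{Bo}}
\newcommand{\La}{\mathrm{La}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Optimal comparison with Maxwellian molecules for the linearized
Boltzmann and Landau operators with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baranger and Mouhot bounded the Dirichlet form of the linearized Boltzmann
operator with hard potentials from below by an explicit multiple of the form
for Maxwellian molecules. We find the best constant in this comparison. For a
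kernel $|v-v_*|^\gamma\,b(\cos\theta)$ with $0<\gamma\le2$, in any dimension
$N\ge2$, the inequality holds with the constant
$2^{\gamma/2}\Gamma(\frac{N+\gamma}2)/\Gamma(\frac N2)$ for every $b\ge0$, and
this constant is optimal for every non-zero integrable $b$. In dimension $3$
and for $\gamma\le1$ we determine the spectral gap up to a factor
$2^{\gamma/2}$, with or without angular cutoff. The proof rests on a
monotonicity property of Gaussian collision kernels. In a second part we obtain
the optimal constant, and the same control of the gap, for the linearized
Landau operator.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the size of the entropy dissipation for the
linearized Boltzmann and Landau operators with hard potentials. We compare it,
with the best possible constant, to the dissipation for Maxwellian molecules,
and we deduce two-sided estimates of the spectral gap. We start by fixing the
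setting.

A dilute gas in $\R^N$, $N\ge2$, with density $f(t,x,v)$, obeys the Boltzmann
equation
\[
\partial_tf+v\cdot\nabla_xf=\int_{\R^N}\int_{\Sp^{N-1}}
B\,[f'f'_*-ff_*]\,d\sigma\,dv_* .
\]
Here $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma .
\]
We consider kernels $B=\Phi(|v-v_*|)\,b(\cos\theta)$, where $\theta$ is the
angle between $v-v_*$ and $\sigma$. Put $f=M(1+h)$, with
$M(v)=(2\pi)^{-N/2}e^{-|v|^2/2}$, and keep the terms of first order in $h$. The
resulting collision operator is symmetric in $L^2(M)$. Its Dirichlet form, or
entropy dissipation functional, is
\[
D^{\Bo}_{\Phi,b}(h)=\frac14\int_{\R^N}\int_{\R^N}\int_{\Sp^{N-1}}
\Phi\,b\,[h'+h'_*-h-h_*]^2\,MM_*\,d\sigma\,dv_*\,dv\ \in[0,+\infty].
\]
When the collisions concentrate at $\theta=0$ one obtains the linearized Landau
operator, whose Dirichlet form is
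\[
D^{\La}_\Phi(h)=\frac12\int_{\R^N}\int_{\R^N}\Phi(|v-v_*|)\,|v-v_*|^2\,
\big|\Pi_{(v-v_*)^\perp}[\nabla h-(\nabla h)_*]\big|^2MM_*\,dv_*\,dv ,
\]
with $\Pi_{z^\perp}$ the orthogonal projection on $z^\perp$. We consider the
first form on $L^2(M)$ and the second on
\[
\mathcal H=\Big\{h\ :\ \int(1+|v|^4)(h^2+|\nabla h|^2)\,M\,dv<\infty\Big\}.
\]
The spectral gaps $S^{\Bo}_{\Phi,b}$ and $S^{\La}_\Phi$ are the infima of these
forms over the functions of norm $1$ in $L^2(M)$ which are orthogonal to $1$,
$v$ and $|v|^2$. Maxwellian molecules correspond to $\Phi\equiv1$.

\medskip
Our assumptions on the kernel are the following.
\begin{itemize}
\item The kinetic part is a Bernstein function of $r^2$, that is
\begin{equation}\label{eq:hyp}
\Phi(r)=c_0+c_1r^2+\int_0^\infty\big(1-e^{-\lambda r^2/2}\big)\,\nu(d\lambda)
\end{equation}
with $c_0,c_1\ge0$ and a non-negative measure $\nu$ such that
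$\int\min(1,\lambda)\,\nu(d\lambda)<\infty$.
\item The angular part $b$ is measurable and non-negative. In statements about
the spectral gap we also assume that
\[
\lambda_b=\frac12\int_{\Sp^{N-1}}b(\cos\theta)\sin^2\theta\,d\sigma<\infty .
\]
\end{itemize}
For an integer $d\ge1$ we write $\av\Phi d=\E\,\Phi(|Z_d|)$, where $Z_d$ is a
standard Gaussian vector in $\R^d$.

\Remark Assumption~\eqref{eq:hyp} holds for $\Phi(r)=r^\gamma$,
$0\le\gamma\le2$. For $0<\gamma<2$ one takes $c_0=c_1=0$ and $\nu$ proportional
to $\lambda^{-1-\gamma/2}d\lambda$. Hard spheres and all hard inverse-power
potentials, with or without cutoff, are therefore covered, and
\[
\av{r^\gamma}d=2^{\gamma/2}\,\frac{\Gamma((d+\gamma)/2)}{\Gamma(d/2)} .
\]

For Maxwellian molecules the spectrum is known from the work of Wang Chang and
Uhlenbeck~\cite{WCU} and of Bobylev~\cite{Bob}, and the gap is $\lambda_b$;
see~\cite{LMPX} for the Landau operator. For hard potentials with cutoff,
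Grad~\cite{Grad} proved by compactness that there is a gap. The first explicit
bound is due to Baranger and Mouhot~\cite{BM}. They assume that
$\Phi(r)\ge c_\Phi>0$ for $r\ge R$, and that
\[
c_b=\inf_{\sigma_1,\sigma_2}\int_{\Sp^{N-1}}
\min\{b(\sigma_1\cdot\sigma),b(\sigma_2\cdot\sigma)\}\,d\sigma>0 .
\]
By splitting each collision into two, they obtain an inequality which reads,
with our normalization of $M$,
\begin{equation}\label{eq:BM}
D^{\Bo}_{\Phi,b}(h)\ge\frac{c_\Phi\,c_b\,e^{-2R^2}}{32\,|\Sp^{N-1}|}\,
D^{\Bo}_{1,1}(h).
\end{equation}
They prove a similar inequality for the Landau operator.

This result is the starting point of the coercivity estimates of
Mouhot~\cite{Mo1} and of Mouhot and Strain~\cite{MS}. The exact norm controlled
by the form without cutoff was identified by Gressman and Strain~\cite{GS}.
These works strengthen the norm and do not aim at the value of the constant.
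That value matters, since the gap governs the rate of relaxation for the
nonlinear homogeneous equation~\cite{Mo2}. Comparisons of the same type exist
for the linear Boltzmann operator~\cite{BCL}, and gap estimates exist for the
Kac process with hard spheres~\cite{CCL}.

The gap has also been computed numerically, in particular for hard
spheres~\cite{BoMo,Shi,ZG}. Recently Karlin~\cite{Kar} described the hard-sphere
operator in each angular sector by means of ladder operators acting on Laguerre
polynomials, with a view to its essential spectrum. To our knowledge, the best
constant in the comparison with Maxwellian molecules was not known for any
$\gamma>0$. The bound on the gap given by~\eqref{eq:BM} is, for hard spheres,
too small by more than two orders of magnitude.

\medskip
Our results are as follows.

\begin{theorem}[The linearized Boltzmann operator]\label{th:B}
Let $N\ge2$, let $\Phi$ satisfy~\eqref{eq:hyp} and let $b\ge0$. Then for all
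$h\in L^2(M)$
\begin{equation}\label{eq:main}
D^{\Bo}_{\Phi,b}(h)\ \ge\ \av\Phi N\,D^{\Bo}_{1,b}(h).
\end{equation}
For each such $\Phi$ and each $b$ with $0<\int b\,d\sigma<\infty$, the constant
$\av\Phi N$ cannot be increased. The spectral gap satisfies
\begin{equation}\label{eq:gapN}
\lambda_b\,\av\Phi N\ \le\ S^{\Bo}_{\Phi,b}\ \le\
\lambda_b\,\av{\Phi(\sqrt2\,\cdot)}{N+4}.
\end{equation}
If $N=3$ and $\Phi(r)=r^\gamma$ with $0<\gamma\le1$, then more precisely
\begin{equation}\label{eq:gap3}
\lambda_b\,\av{r^\gamma}7\ \le\ S^{\Bo}_{\Phi,b}\ \le\
2^{\gamma/2}\,\lambda_b\,\av{r^\gamma}7 .
\end{equation}
\end{theorem}

\Remarks 1. Take hard spheres in dimension $3$, that is $\Phi(r)=r$ and
$b\equiv1$. The best choice of $R$ in~\eqref{eq:BM} gives the constant
$e^{-1/2}/64\approx0.0095$, and a lower bound of about $0.04$ for the gap. By
Theorem~\ref{th:B} the optimal constant is $2\sqrt{2/\pi}\approx1.596$, and
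\[
10.69\le S^{\Bo}_{\Phi,b}\le15.13 .
\]
In units of the collision frequency at $v=0$, the two bounds
in~\eqref{eq:gap3} are $8/15$ and $8\sqrt2/15$. The upper bound is the
classical first Sonine approximation~\cite{ChCo}; the lower bound is the new
part.

\smallskip
2. The condition $c_b>0$ is not needed, and the right-hand side
of~\eqref{eq:main} keeps the angular singularity of $b$. One can return to the
form of~\eqref{eq:BM}, because the eigenvalues computed in
Section~\ref{sec:B} give
$D^{\Bo}_{1,b}\ge\lambda_b\,(2|\Sp^{N-1}|)^{-1}D^{\Bo}_{1,1}$.

\smallskip
3. Assumption~\eqref{eq:hyp} is stronger than the assumption on $\Phi$
in~\cite{BM}. Some other kernels can be reached by minoration. We
prove~\eqref{eq:main} at each fixed angle, where the Maxwellian form is finite.
So if $\Phi\ge0$ and $\Phi\ge\Psi-c$, with $\Psi$ as in~\eqref{eq:hyp} and
$c<\av\Psi N$, then~\eqref{eq:main} holds with the constant $\av\Psi N-c$. For
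$r^\gamma$ with $\gamma>2$, the tangent line in the variable $r^2$ gives the
constant $N^{\gamma/2}$. If $\Phi\ge c_\Phi$ on $[R,\infty)$ and $0<R^2<N$, the
minorant $c_\Phi(1-e^{\lambda(R^2-r^2)/2})$ with $1+\lambda=N/R^2$ gives
\[
c_\Phi\big(1-(R^2/N)^{N/2}e^{(N-R^2)/2}\big).
\]
We do not claim that these two constants are optimal, and we do not
improve~\eqref{eq:BM} for kernels which vanish on $[0,\sqrt N]$.

\begin{theorem}[The linearized Landau operator]\label{th:L}
Let $N\ge2$ and let $\Phi$ satisfy~\eqref{eq:hyp}. Then for all
$h\in\mathcal H$
\begin{equation}\label{eq:mainL}
D^{\La}_\Phi(h)\ \ge\ \av\Phi{N+2}\,D^{\La}_1(h),
\end{equation}
and the constant $\av\Phi{N+2}$ cannot be increased. The spectral gap satisfies
\begin{equation}\label{eq:gapLN}
4(N-1)\,\av\Phi{N+2}\ \le\ S^{\La}_\Phi\ \le\
4(N-1)\,\av{\Phi(\sqrt2\,\cdot)}{N+4}.
\end{equation}
If $N=3$ and $\Phi(r)=r^\gamma$ with $0<\gamma\le1$, then
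\begin{equation}\label{eq:gapL3}
8\,\av{r^\gamma}7\ \le\ S^{\La}_\Phi\ \le\ 2^{\gamma/2}\cdot8\,\av{r^\gamma}7 .
\end{equation}
\end{theorem}

\Remark For $N=3$ and $\gamma=1$ this gives $20.42\le S^{\La}_\Phi\le28.89$.
With our normalization, the lower bound stated in~\cite{BM} is about $0.24$.

\medskip
Let us describe the idea of the proof. In view of~\eqref{eq:hyp}, a lower bound
for $\Phi$ follows from an \emph{upper} bound for the Gaussian kernels
\begin{equation}\label{eq:Phik}
\Phi_\kappa(r)=\tau^{-N/2}\exp\Big(-\frac{\kappa r^2}{2\tau}\Big),
\qquad 0\le\kappa<1,\quad\tau=1-\kappa .
\end{equation}
They satisfy $\Phi_0=1$, $\av{\Phi_\kappa}N=1$ and
$\av{\Phi_\kappa}{N+2}=\tau$. We show that, for each deviation angle, the
dissipation with kernel $\Phi_\kappa$ is a non-increasing function of $\kappa$.
This form is diagonal in a Laguerre basis, as for Maxwellian molecules, but at
the temperature $1/(1+\kappa)$. Its derivative in $\kappa$ is therefore
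tridiagonal, and its sign is decided by an inequality between consecutive
eigenvalues. That inequality is the main difficulty, because the eigenvalues
oscillate.

The tools used for the diagonalization are classical: Gaussian generating
functions for collision brackets~\cite{ChCo}, and the exchange of two directions
on which Bobylev's identity~\cite{Bob} is based. The ladder structure of the
Laguerre basis is also the one used in~\cite{Kar}. Theorem~\ref{th:B} is proved
in Section~\ref{sec:B}, and Theorem~\ref{th:L} in Section~\ref{sec:L}.

\section{The linearized Boltzmann operator}\label{sec:B}

We work at a fixed angle $\theta\in(0,\pi)$. Let $v,v_*$ be independent with
law $M$, let $\sigma$ be uniform among the unit vectors making the angle
$\theta$ with $v-v_*$, and set
\[
D^\theta_\Phi(h)=\tfrac14\,\E\big[\Phi(|v-v_*|)\,(h'+h'_*-h-h_*)^2\big].
\]
Then
\begin{equation}\label{eq:inttheta}
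D^{\Bo}_{\Phi,b}(h)=|\Sp^{N-2}|\int_0^\pi D^\theta_\Phi(h)\,b(\cos\theta)
\sin^{N-2}\theta\,d\theta .
\end{equation}
Each of the four velocities has law $M$, so $D^\theta_\Phi$ is a bounded form on
$L^2(M)$ when $\Phi$ is bounded.

Let $Y$ run through an orthogonal basis of homogeneous harmonic polynomials, and
let $\ell$ be the degree of $Y$. We use the orthonormal basis of $L^2(M)$
\[
e_{n,Y}(v)=c_Y\Big(\frac{n!}{\Gamma(n+\alpha+1)}\Big)^{1/2}
L_n^\alpha\Big(\frac{|v|^2}2\Big)\,Y(v),\qquad\alpha=\ell+\frac N2-1,
\]
where $L^\alpha_n$, $n\ge0$, are the Laguerre polynomials. The function
$e_{n,Y}$ is a combination of Hermite polynomials of degree $m=2n+\ell$. We call
the closed span of $(e_{n,Y})_{n\ge0}$ the sector of $Y$. Let $P_\ell$ be the
Gegenbauer polynomial of $\Sp^{N-1}$, normalized by $P_\ell(1)=1$. One has
\begin{equation}\label{eq:geg}
P_\ell(\cos\varphi)=\sum_{i=0}^\ell c_{\ell,i}\cos\big((\ell-2i)\varphi\big),
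\qquad c_{\ell,i}\ge0,\quad\sum_ic_{\ell,i}=1
\end{equation}
(see~\cite[\S4.9]{Sze}; for $N=2$, $P_\ell(\cos\varphi)=\cos\ell\varphi$).

Finally let $x_1=\sin^2(\theta/2)$, $x_2=\cos^2(\theta/2)$ and
$\eta=\tau\sqrt{x_1x_2}$. For $j=1,2$ define $\rho_j>0$ and
$\varphi_j\in(0,\pi/2)$ by
\[
\rho_je^{\mathrm i\varphi_j}=1-\tau x_j+\mathrm i\eta .
\]
These two numbers are the values of
$\zeta(\vartheta)=1-\frac\tau2+\frac\tau2e^{\mathrm i\vartheta}$ at
$\vartheta=\theta$ and $\vartheta=\pi-\theta$. Direct computation gives
\begin{equation}\label{eq:rho}
\rho_j^2=1-(1-\kappa^2)x_j,\qquad
\partial_\kappa\varphi_j=-\frac\eta{\tau\rho_j^2},\qquad
\cos\varphi_j\ge\rho_j\ge\kappa .
\end{equation}

\begin{lemma}[Diagonalization for Gaussian kernels]\label{lem:diag}
Let $h$ be a polynomial, and let $f_{n,Y}(\kappa)$ be the coordinates of
\[
h_\kappa(v)=(1+\kappa)^{-N/4}\,h\big(v/\sqrt{1+\kappa}\big)
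\]
in the basis $e_{n,Y}$. Then, with the convention $0^0=1$,
\begin{equation}\label{eq:diag}
D^\theta_{\Phi_\kappa}(h)=\sum_{n,Y}\Lambda_{n,\ell}(\kappa)\,f_{n,Y}(\kappa)^2,
\qquad
\Lambda_{n,\ell}=1+\kappa^m-\sum_{j=1}^2\rho_j^m\,P_\ell(\cos\varphi_j).
\end{equation}
\end{lemma}

\begin{proof}
In the variables $\Omega=(v+v_*)/2$ and $u=(v-v_*)/2$, the measure
$\Phi_\kappa MM_*\,dv\,dv_*$ has mass $(1+\kappa)^{-N/2}$ and density
proportional to $\exp(-|\Omega|^2-(1+\kappa)|u|^2/\tau)$. Multiplying all
velocities by $\sqrt{1+\kappa}$, we get
\[
D^\theta_{\Phi_\kappa}(h)=\tfrac14\,\E\big[h_\kappa(\Omega+u)+h_\kappa(\Omega-u)
-h_\kappa(\Omega+u^\theta)-h_\kappa(\Omega-u^\theta)\big]^2 .
\]
Here $\Omega$ and $u$ are independent centered Gaussian vectors with covariances
$(1-\frac\tau2)I$ and $\frac\tau2I$. For a vector $y$, we write $y^\vartheta$
for a vector chosen uniformly among those of length $|y|$ making the angle
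$\vartheta$ with $y$. Put
$T_\vartheta(f,g)=\E[f(\Omega+u)\,g(\Omega+u^\vartheta)]$. The law of
$(u,u^\theta)$ is invariant under exchange and under a common change of sign.
Hence
\begin{equation}\label{eq:fourT}
D^\theta_{\Phi_\kappa}(h)=(T_0+T_\pi-T_\theta-T_{\pi-\theta})(h_\kappa,h_\kappa).
\end{equation}

By the Funk--Hecke formula, the mean of $Y(y^\vartheta)$ is
$P_\ell(\cos\vartheta)Y(y)$. Expanding $e^{y\cdot u}$ in zonal harmonics, we see
that $e^{y\cdot u^\vartheta}$ and $e^{y^\vartheta\cdot u}$ have the same mean
for fixed $y$ and $u$. Let $G_y(v)=e^{y\cdot v-|y|^2/2}$ be the generating
function of the Hermite polynomials, and write
$\zeta(\vartheta)=\rho e^{\mathrm i\varphi}$. Gaussian integration gives
\[
T_\vartheta(G_z,G_y)
=\E\exp\Big(z\cdot\big((1-\tfrac\tau2)y+\tfrac\tau2y^\vartheta\big)\Big)
=\E\exp(z\cdot\rho\,y^\varphi).
\]
Let $\hat f(y)=\int fG_yM\,dv$, so that $\widehat{G_z}(y)=e^{z\cdot y}$.
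Differentiation in $z$ at $0$ shows that
$T_\vartheta(f,G_y)=\E\hat f(\rho\,y^\varphi)$ for every polynomial $f$. For
$f=e_{n,Y}$, the function $\hat f$ is the leading homogeneous part of $f$, a
multiple of $|y|^{2n}Y(y)$. Thus
$T_\vartheta(f,G_y)=\rho^mP_\ell(\cos\varphi)\hat f(y)$. Differentiation in $y$
now shows that $T_\vartheta$ is diagonal, with eigenvalues
$\rho^mP_\ell(\cos\varphi)$. Since $\zeta(0)=1$ and $\zeta(\pi)=\kappa$, the
lemma follows from~\eqref{eq:fourT}.
\end{proof}

The map $h\mapsto h_\kappa$ preserves each sector. The next lemma reduces the
monotonicity of a sum like~\eqref{eq:diag} to a condition on its coefficients.

\begin{lemma}[A criterion for monotonicity]\label{lem:crit}
Fix a polynomial $h$ and a sector $Y$, and write $f_n=f_{n,Y}$. Let
$A_n(\kappa)\ge0$ be $C^1$ functions on $(0,1)$, and let $w_n>0$ be numbers.
Assume that for all $n\ge0$, with $m=2n+\ell$,
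\begin{gather}
\frac{m+N}2\,w_n\ge(n+1)\Big(n+\ell+\frac N2\Big),\label{eq:w}\\
\frac m2A_n-w_{n-1}A_{n-1}-(1+\kappa)\,\partial_\kappa A_n\ge0,\label{eq:crit}
\end{gather}
where the middle term of~\eqref{eq:crit} is absent for $n=0$. Then
$\sum_nA_nf_n^2$ is non-increasing on $(0,1)$.
\end{lemma}

\begin{proof}
The identity $s(L_n^\alpha)'(s)=nL_n^\alpha(s)-(n+\alpha)L^\alpha_{n-1}(s)$
gives
\[
v\cdot\nabla e_{n,Y}=m\,e_{n,Y}-2\sqrt{n(n+\alpha)}\,e_{n-1,Y}.
\]
Moreover $-2(1+\kappa)\partial_\kappa h_\kappa=(v\cdot\nabla+N/2)h_\kappa$.
Therefore
\begin{align*}
-(1+\kappa)\,\partial_\kappa\sum_nA_nf_n^2
={}&\sum_n\Big[\Big(m+\frac N2\Big)A_n-(1+\kappa)\partial_\kappa A_n\Big]f_n^2\\
&-2\sum_nA_n\sqrt{(n+1)(n+\ell+N/2)}\,f_nf_{n+1}.
\end{align*}
By~\eqref{eq:w},
\[
2\sqrt{(n+1)(n+\ell+N/2)}\,|f_nf_{n+1}|\le\frac{m+N}2f_n^2+w_nf_{n+1}^2 .
\]
After this substitution, the coefficient of $f_n^2$ is the left-hand side
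of~\eqref{eq:crit}.
\end{proof}

By~\eqref{eq:geg},
\begin{equation}\label{eq:mix}
\Lambda_{n,\ell}=\sum_{i=0}^\ell c_{\ell,i}\,A_{n+\ell-i,\,n+i},\qquad
A_{p,q}=1+\kappa^{p+q}-\sum_{j=1}^2\rho_j^{p+q}\cos\big((p-q)\varphi_j\big).
\end{equation}
The numbers $A_{p,q}$ do not depend on the dimension. We come to the central
estimate.

\begin{lemma}[Inequality between consecutive eigenvalues]\label{lem:key}
Let $0<\kappa<1$ and let $p,q\ge0$ be integers. Then $A_{p,q}\ge0$. If
$m=p+q\ge1$, then
\[
\Xi:=\frac m2A_{p,q}-\frac{2pq}m\,A_{p-1,q-1}-(1+\kappa)\,\partial_\kappa A_{p,q}
\ \ge0,
\]
where the middle term is zero if $pq=0$.
\end{lemma}

\begin{proof}
Let $J$ and $K$ be independent binomial variables with parameters $(p,\tau/2)$
and $(q,\tau/2)$. Since
$\E\,e^{\mathrm i(J-K)\vartheta}=\zeta(\vartheta)^p\,\overline{\zeta(\vartheta)}{}^{\,q}$,
we have
\begin{equation}\label{eq:bin}
A_{p,q}=\E\,\psi(J-K),\qquad\psi(r)=(1+(-1)^r)(1-\cos r\theta)\ge0 .
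\end{equation}
This proves the first claim. For the second we use~\eqref{eq:bin} when
$m\tau<8$, and~\eqref{eq:mix} when $m\tau\ge8$. We write
$\beta=\tau/(1+\kappa)$.

\medskip\noindent
{\it First case: $m\tau<8$.} Put $z=m\tau/4\in(0,2)$ and $\psi=\psi(J-K)$. From
the form of the binomial weights,
\[
-(1+\kappa)\partial_\kappa A_{p,q}=\E\Big[\Big(\frac{2(J+K)}\tau-m\Big)\psi\Big],
\qquad pq\,A_{p-1,q-1}=\frac4{\tau^2}\,\E[JK\psi].
\]
Consequently
\[
\Xi=-\frac8{m\tau^2}\,\E\big[(J-z)(K-z)\,\psi(J-K)\big].
\]
The function $\psi$ vanishes at $0$ and $\pm1$, and $p,q$ play symmetric roles.
So it suffices to prove that, for each integer $r$ with $2\le r\le p$,
\begin{equation}\label{eq:goal1}
\sum_{i\ge0}\omega_i\,(i+2-z)(i-z)\le0,\qquad
\omega_i=\frac{i+r-z}{i+2-z}\;\mathbb P(J=i+r,\,K=i).
\end{equation}
The $\omega_i$ are positive for $0\le i\le\min(p-r,q)$ and zero afterwards. The
fraction in $\omega_i$ is non-increasing in $i$, and $\beta=2z/(m-2z)$. Thus,
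whenever $\omega_{i+1}>0$,
\[
\frac{\omega_{i+1}}{\omega_i}\le\beta^2\frac{(p-r-i)(q-i)}{(i+1)(i+r+1)}
\le\frac{z^2}{(i+1)(i+3)}\Big(\frac{m-2-2i}{m-2z}\Big)^2 .
\]
The last factor is at most $1$ if $i\ge1$ or $z\le1$. If $i=0$ and $z>1$, it is
at most $(2z-1)^2/z^2$, because $m\ge4z$. Hence
\[
\omega_1\le\frac{\max(z,2z-1)^2}3\,\omega_0,\qquad
\omega_i\le\frac{6\,z^{2i-2}}{i!\,(i+2)!}\,\omega_1\quad(i\ge1).
\]
The term $i=2$ of~\eqref{eq:goal1} is at most
$\frac18z^2(4-z)(2-z)\,\omega_1\le\frac12z(2-z)\,\omega_1$. For $i\ge3$, the
function $z^{2i-3}(i+2-z)(i-z)$ increases on $(0,2]$, its logarithmic derivative
being at least $\frac32-\frac13-1$. So the terms $i\ge3$ contribute at most
\[
\frac z2\,\omega_1\sum_{i\ge3}\frac{6\cdot4^{i-1}\,i(i-2)}{i!\,(i+2)!}
\le\frac z2\,\omega_1\Big(\frac25+\frac8{45}\cdot\frac43\Big)
\le\frac z3\,\omega_1 .
\]
Here we used that, from $i=4$ on, consecutive terms have ratio less than $1/4$.
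Adding the terms $i=0$ and $i=1$, we bound the sum in~\eqref{eq:goal1} by
\[
-z(2-z)\,\omega_0+g(z)\,\omega_1,\qquad g(z)=3-\frac{8z}3+\frac{z^2}2 .
\]
The function $g$ is convex and decreasing on $[0,2]$, with $g(1)=5/6$ and
$g(5/3)<0$. This settles the range $z\ge5/3$. For $z\le1$ we have
$g\,\omega_1\le z^2\omega_0\le z(2-z)\,\omega_0$. For $1\le z\le5/3$ we have
$g(z)\le\frac54(\frac53-z)$, and the arithmetic--geometric mean inequality gives
$(2z-1)^2(\frac53-z)\le\frac14(\frac{14}9)^3<1$. Thus
$g\,\omega_1\le\frac5{12}\omega_0$, whereas $z(2-z)\ge\frac59$. This
proves~\eqref{eq:goal1}.

\medskip\noindent
{\it Second case: $m\tau\ge8$.} Since $\tau<1$, we have $m\ge9$. Set
\[
k=\frac m2-1\ge\frac72,\qquad d=|p-q|,\qquad\xi_j=d\varphi_j,\qquad
y_j=m(1-\rho_j^2),\qquad c=d\eta,
\]
and $\tilde A=1+\kappa^{2k}-\sum_j\rho_j^{2k}\cos\xi_j$. Because
$2pq/m=m/2-d^2/(2m)$, we have, also when $pq=0$,
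\[
\Xi=\frac{d^2}{2m}\tilde A+\frac m2(A_{p,q}-\tilde A)
-(1+\kappa)\partial_\kappa A_{p,q}.
\]
Using~\eqref{eq:rho} and $y_1+y_2=m(1-\kappa^2)$, we find
\begin{equation}\label{eq:Xi}
2\beta\,\Xi=H\tilde A+\sum_{j=1}^2\Big[y_j\big(\rho_j^{2k}\cos\xi_j-\kappa^{2k}\big)
+2c\,\rho_j^{2k}\sin\xi_j\Big],
\end{equation}
where $H=\beta d^2/m=c^2(1/y_1+1/y_2)$.

We first separate the two values of $j$. Write
\[
\tilde A=\bar A+\sum_j\rho_j^{2k}(1-\cos\xi_j),\qquad
\bar A=1+\kappa^{2k}-\rho_1^{2k}-\rho_2^{2k}.
\]
Since $\rho_1^2+\rho_2^2=1+\kappa^2$ and $\rho_2^2-a\le\rho_2^2(1-a)$ for
$a\ge0$,
\[
\rho_2^{2k}-\kappa^{2k}=k\int_0^{1-\rho_1^2}(\rho_2^2-a)^{k-1}\,da
\le\rho_2^{2k-2}\,(1-\rho_1^{2k}).
\]
With $U_j=(1-\rho_j^{2k})/y_j$ and $V_j=1-\rho_j^{2k-2}$, this says that
$\bar A/y_1\ge U_1V_2$. In the same way $\bar A/y_2\ge U_2V_1$. Now $U_j$ is an
increasing function of $\rho_j$ and $V_j$ a decreasing one, so
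\[
H\bar A\ge c^2(U_1V_2+U_2V_1)\ge c^2(U_1V_1+U_2V_2).
\]
We insert this in~\eqref{eq:Xi} and use $H\ge c^2/y_j$ in the rest of
$H\tilde A$. The result is $2\beta\,\Xi\ge\sum_jy_j\rho_j^{2k}\,W_j$ where,
omitting the index $j$ from now on,
\[
W=\frac{c^2UV}{y\rho^{2k}}+F-\Big(\frac\kappa\rho\Big)^{2k},
\]
\[
F=\cos\xi+\frac{2c}y\sin\xi+\frac{c^2}{y^2}(1-\cos\xi)
=2\Big(\cos\frac\xi2+\frac cy\sin\frac\xi2\Big)^2-1 .
\]
It remains to show that $W\ge0$.

Put $\rho=e^{-t}$ and $s=kt$, so that $y=2m\rho\sinh t$. The inequality
$\sin^2\varphi\ge\varphi^2\cos\varphi$ on $[0,\pi/2]$, together
with~\eqref{eq:rho}, gives $c^2=d^2\rho^2\sin^2\varphi\ge\rho^3\xi^2$. Hence
\[
\frac{c^2UV}{y\rho^{2k}}\ge\Theta\,\xi^2,\qquad\frac{c^2}{y^2}\ge\Theta'\xi^2,
\qquad
\Theta=\frac{\sinh(kt)\sinh((k-1)t)}{m^2\sinh^2t},\quad
\Theta'=\frac{e^{-t}}{4m^2\sinh^2t}.
\]
Also $\kappa^{2k}\le(1-\frac8m)^{m-2}\le
\exp\big(-(m-2)(\frac8m+\frac{32}{m^2})\big)\le e^{-8}$, and $\kappa\le\rho$. So
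it is enough to prove
\begin{equation}\label{eq:goal2}
\Theta\,\xi^2+F\ge\min(1,e^{2s-8}).
\end{equation}
For fixed $s$, the quantity
$\Theta=\sinh s\,\sinh(s-s/k)\big/\big(2(k+1)\sinh(s/k)\big)^2$ increases with
$k$. Therefore
\[
\Theta\ge\Theta_*(s)=\frac{\sinh s\,\sinh(5s/7)}{81\sinh^2(2s/7)} .
\]
The function $\Theta_*$ is increasing, with $\Theta_*(0^+)=35/324$,
$\Theta_*(2)=0.24\ldots$ and $\Theta_*(3)=0.55\ldots$

The two expressions of $F$ show that $F\ge\cos\xi$ for $\xi\le\pi$, and that
$F\ge-1$ for all $\xi$. In particular $F\ge1-\xi^2/2$. This
proves~\eqref{eq:goal2} for $s\ge3$, where $\Theta\ge1/2$.

For $\pi/2\le\xi\le\pi$ we have $F\ge\Theta'\xi^2+\cos\xi$ and
$\cos\xi\ge\frac25(\pi-\xi)^2-1$, and we can minimize the resulting quadratic
polynomial. Considering in turn the intervals $[0,1]$, $[1,\pi/2]$,
$[\pi/2,\pi]$ and $[\pi,\infty)$, we get
\begin{equation}\label{eq:four}
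\Theta\,\xi^2+F\ge\min\Big\{\frac12,\ \ \Theta,\ \
\frac{\pi^2}{(\Theta+\Theta')^{-1}+5/2}-1,\ \ \pi^2\Theta-1\Big\}.
\end{equation}
If $2\le s\le3$, then $\Theta\ge1/5$ and this minimum is at least $1/5>e^{-2}$.

Finally let $s\le2$. Then $t\le4/7$, so $e^{-t}t^2/\sinh^2t\ge1/2$. For $a\ge2$
we have
\[
\sinh(at)=2\sinh\frac{at}2\cosh\frac{at}2\ge a\,\Big(1+\frac{a^2t^2}8\Big)\sinh t .
\]
Apply this with $a=k$ and $a=k-1$, and put $X=k(k-1)t^2$. We obtain
\[
\Theta+\Theta'\ge\frac{k(k-1)}{m^2}\Big(1+\frac X4+\frac1{8X}\Big)
\ge\frac{35}{324}\cdot\frac43>\frac17 .
\]
Since $2\pi^2/19-1>0.03$ and $35\pi^2/324-1>0.06$, the minimum
in~\eqref{eq:four} exceeds $0.03>e^{-4}$. This proves~\eqref{eq:goal2}, and the
lemma.
\end{proof}

\begin{lemma}[Monotonicity for Gaussian kernels]\label{lem:mono}
For every $h\in L^2(M)$, the function $\kappa\mapsto D^\theta_{\Phi_\kappa}(h)$
is non-increasing on $[0,1)$.
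\end{lemma}

\begin{proof}
The forms are bounded, so we may assume that $h$ is a polynomial. The function
is then continuous at $\kappa=0$. By~\eqref{eq:diag} and~\eqref{eq:mix}, it is
enough to apply Lemma~\ref{lem:crit}, for each sector and each
$i\in\{0,\dots,\ell\}$, to
\[
A_n=A_{p,q},\qquad w_n=\frac{2(p+1)(q+1)}{m+2},\qquad p=n+\ell-i,\quad q=n+i .
\]
The number $w_n$ is the harmonic mean of $p+1$ and $q+1$, so $w_n\ge n+1$. Hence
\[
\frac{m+N}2\,w_n=(p+1)(q+1)+\Big(\frac N2-1\Big)w_n
\ge(n+1)(n+\ell+1)+\Big(\frac N2-1\Big)(n+1),
\]
which is~\eqref{eq:w}. For $n\ge1$, condition~\eqref{eq:crit} is exactly
Lemma~\ref{lem:key}. For $n=0$ and $\ell\ge1$ it follows from that lemma by
dropping a non-positive term. For $n=\ell=0$ it holds because $A_{0,0}=0$.
\end{proof}

\Remark For $-N<\gamma<0$, the kernel $r^\gamma$ is a positive mixture of
Gaussians. Lemma~\ref{lem:mono} therefore gives the reverse inequality
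$D^{\Bo}_{r^\gamma,b}\le\av{r^\gamma}N\,D^{\Bo}_{1,b}$ for soft potentials.

\begin{proof}[Proof of Theorem~\ref{th:B}, except the lower bound
in~\eqref{eq:gap3}]
Given $\lambda>0$, take $\tau=1/(1+\lambda)$ and
$\Psi_\lambda(r)=1-e^{-\lambda r^2/2}=1-\tau^{N/2}\Phi_\kappa(r)$. By
Lemma~\ref{lem:mono},
\begin{equation}\label{eq:sub}
D^\theta_{\Psi_\lambda}(h)=D^\theta_1(h)-\tau^{N/2}D^\theta_{\Phi_\kappa}(h)
\ge(1-\tau^{N/2})\,D^\theta_1(h)=\av{\Psi_\lambda}N\,D^\theta_1(h).
\end{equation}
We integrate against $\nu$. The term $c_1r^2$ is obtained by monotone
convergence, since $2\Psi_\lambda/\lambda$ increases to $r^2$ as
$\lambda\downarrow0$. Thus
\begin{equation}\label{eq:maintheta}
D^\theta_\Phi(h)\ge\av\Phi N\,D^\theta_1(h),
\end{equation}
and~\eqref{eq:main} follows from~\eqref{eq:inttheta}.

\smallskip
To prove optimality, let $h_\varepsilon$ be the indicator function of the ball
$\{|v|\le\varepsilon\}$, normalized in $L^2(M)$. By the symmetries used
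for~\eqref{eq:fourT},
\[
D^\theta_\Phi(h_\varepsilon)=\E\big[\Phi\,h_\varepsilon(v)\big(h_\varepsilon(v)
+h_\varepsilon(v_*)-h_\varepsilon(v')-h_\varepsilon(v'_*)\big)\big].
\]
The kernel $\Phi$ is continuous and $\Phi(r)\le C(1+r^2)$, so the first of the
four terms tends to $\av\Phi N$ as $\varepsilon\to0$. We have
$|v-v'|=\sqrt{x_1}\,|v-v_*|$ and $|v-v'_*|=\sqrt{x_2}\,|v-v_*|$. Each of the
other terms is therefore bounded in absolute value by
\[
\sup_{|v|\le\varepsilon}\int\Phi(|v-v_*|)\,
\mathbf 1_{\{\min(x_1,x_2)|v-v_*|^2\le4\varepsilon^2\}}\,M_*\,dv_* .
\]
This tends to $0$, and is bounded uniformly in $\theta$ and $\varepsilon\le1$.
If $b$ is integrable, it follows that
$D^{\Bo}_{\Phi,b}(h_\varepsilon)\to\av\Phi N\int b\,d\sigma$ and
$D^{\Bo}_{1,b}(h_\varepsilon)\to\int b\,d\sigma$. So the constant is optimal.

\smallskip
We turn to the gap. At $\kappa=0$ we have $\cos\varphi_j=\rho_j$ and
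$(\rho_1^2,\rho_2^2)=(x_2,x_1)$, and~\eqref{eq:diag} gives the classical
eigenvalues
\begin{equation}\label{eq:WCU}
\Lambda_{n,\ell}(0)=1-\sum_jx_j^{m/2}P_\ell(\sqrt{x_j})\qquad(m\ge1).
\end{equation}
The eigenvalue vanishes for $(n,\ell)=(0,0)$, $(0,1)$, $(1,0)$, which correspond
to $1$, $v$, $|v|^2$. In all other cases
\[
2\ge\Lambda_{n,\ell}(0)\ge1-x_1^2-x_2^2=2x_1x_2=\tfrac12\sin^2\theta .
\]
For $m\ge4$ the lower bound follows from $|P_\ell|\le1$. For $m=2,3$ it follows
from $P_1(a)=a$, $P_2(a)\le a^2$ and $P_3(a)\le a$ on $[0,1]$.
With~\eqref{eq:main}, this gives the lower bound in~\eqref{eq:gapN}.

Equality holds for $(n,\ell)=(1,1)$, for instance for $h=v_1(|v|^2-N-2)$. With
$\Omega=(v+v_*)/2$, $u=(v-v_*)/2$ and $u'=|u|\sigma$, this function satisfies
\[
h'+h'_*-h-h_*=4\big[u'_1\,(\Omega\cdot u')-u_1\,(\Omega\cdot u)\big].
\]
The square of this expression is $|u|^4$ times a variable independent of $|u|$.
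Moreover $|v-v_*|$ has the law of $\sqrt2\,|Z_N|$. Therefore
$D^\theta_\Phi(h)=\av{\Phi(\sqrt2\,\cdot)}{N+4}\,D^\theta_1(h)$. This gives the
upper bounds in~\eqref{eq:gapN} and~\eqref{eq:gap3}.
\end{proof}

The functions which make~\eqref{eq:main} sharp concentrate at the origin, while
the Maxwellian gap is attained on polynomials of low degree. This leaves room
for a better lower bound on the gap. Integrated by means
of~\eqref{eq:inttheta}, the next lemma completes the proof of
Theorem~\ref{th:B}.

\begin{lemma}[Refinement in dimension $3$]\label{lem:gap3}
Let $N=3$ and $\Phi(r)=r^\gamma$ with $0<\gamma\le1$. If $h\in L^2(M)$ is
orthogonal to $1$, $v$ and $|v|^2$, then
\[
D^\theta_\Phi(h)\ge\tfrac12\sin^2\theta\ \av{r^\gamma}7\,\|h\|^2_{L^2(M)} .
\]
\end{lemma}

\begin{proof}
Put $\chi=x_1x_2\le1/4$ and $\mu_i=\av{r^\gamma}{3+2i}$. Then
$\mu_{i+1}/\mu_i=1+\gamma/(3+2i)$, so that
\[
\mu_2\le\tfrac85\,\mu_0,\qquad\mu_3\le\tfrac87\,\mu_2 .
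\]
The constant to be reached is $2\chi\mu_2$, which is at most
$\frac{16}5\chi\mu_0$. By Lemma~\ref{lem:diag}, the sectors are orthogonal for
each bounded form $D^\theta_{\Psi_\lambda}$. By Tonelli's theorem,
$D^\theta_\Phi(h)$ is then the sum of the contributions of the sectors. So we
may assume that $h$ lies in a single sector.

\smallskip
{\it Sectors with $\ell\ge3$.} By~\eqref{eq:maintheta}, it suffices to show that
$\Lambda_{n,\ell}(0)\ge\frac{16}5\chi$. Laplace's formula
$P_\ell(a)=\frac1\pi\int_0^\pi(a+\mathrm i\sqrt{1-a^2}\cos\phi)^\ell\,d\phi$
gives $|P_\ell(a)|\le(1+a^2)/2$. For $m\ge6$, formula~\eqref{eq:WCU} then yields
\[
\Lambda_{n,\ell}(0)\ge1-\frac12\sum_j(x_j^3+x_j^4)=\frac72\chi-\chi^2
\ge\frac{13}4\chi .
\]
The four remaining eigenvalues at $\kappa=0$ are
\[
\Lambda_{0,3}=\tfrac92\chi,\quad
\Lambda_{1,3}=\tfrac{11}2\chi-5\chi^2,\quad
\Lambda_{0,4}=7\chi-\tfrac{35}4\chi^2,\quad
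\Lambda_{0,5}=10\chi-\tfrac{175}8\chi^2 ,
\]
and each of them is at least $4\chi$.

\smallskip
{\it Sectors with $\ell\le2$.} Let $a=1/(1+\kappa)$. The multiplication formula
for Laguerre polynomials is
\[
L_n^\alpha(as)=\sum_{i=0}^n\binom{n+\alpha}{n-i}a^i(1-a)^{n-i}L_i^\alpha(s).
\]
For a polynomial $h$ it gives
$f_i(\kappa)=\sum_{n\ge i}\sqrt{B_{in}B'_{in}}\,f_n(0)$, where
\[
B_{in}=\binom ni a^i(1-a)^{n-i},\qquad
B'_{in}=\binom{n+\alpha}{n-i}a^{i+\alpha+1}(1-a)^{n-i}.
\]
Since $\sum_{n\ge i}B'_{in}=1$, the Cauchy--Schwarz inequality gives
$f_i(\kappa)^2\le\sum_nB_{in}f_n(0)^2$. We multiply by
$\Lambda_{i,\ell}(\kappa)\ge0$ and sum over $i$ with the binomial theorem.
Writing $z_j=1-\tau x_j$, we find
\[
D^\theta_{\Phi_\kappa}(h)\le\sum_nF_{n,\ell}(\tau)\,f_n(0)^2,\qquad
F_{n,\ell}=1+\kappa^{n+\ell}-\sum_jz_j^n\,\rho_j^\ell P_\ell(\cos\varphi_j).
\]
This extends to the whole sector by density, and
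$F_{n,\ell}(1)=\Lambda_{n,\ell}(0)$. Explicitly, with
$F_n=1+(1-\tau)^n-z_1^n-z_2^n$,
\[
F_{n,0}=F_n,\qquad F_{n,1}=F_{n+1},\qquad
F_{n,2}=F_{n+2}+\tfrac12\chi\tau^2(z_1^n+z_2^n).
\]
For a polynomial $F$ define
\[
I[F]=\int_0^\infty\big(F(1)-\tau^{3/2}F(\tau)\big)\,\nu(d\lambda),
\qquad\tau=\frac1{1+\lambda}.
\]
The first equality in~\eqref{eq:sub} gives
$D^\theta_\Phi(h)\ge\sum_nI[F_{n,\ell}]\,f_n(0)^2$. By the orthogonality
assumption, $f_n(0)=0$ when $n+\ell\le1$. So we have to check that
$I[F_{n,\ell}]\ge2\chi\mu_2$ for $n+\ell\ge2$.

We have $I[\tau^i]=\mu_i$. For $n+\ell=2$ or $3$, the polynomials are
\[
F_2=2\chi\tau^2,\qquad F_{0,2}=3\chi\tau^2,\qquad
F_3=\chi(6\tau^2-3\tau^3),\qquad F_{1,2}=\tfrac76F_3 ,
\]
and the claim follows from $6\mu_2-3\mu_3\ge\frac{18}7\mu_2$.

For $n+\ell\ge4$ we show that $F_{n,\ell}$ is non-decreasing on $[0,1]$. Since
$z_1-\kappa=\tau x_2$ and $z_2-\kappa=\tau x_1$, we have for $i\ge0$
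\[
F_{i+2}'=(i+2)\sum_jx_j(z_j^{i+1}-\kappa^{i+1})\ge(i+2)\,\chi\tau\,(z_1^i+z_2^i).
\]
This settles $\ell=0,1$. Since $\tau x_1\le z_2$ and $\tau x_2\le z_1$, the
derivative of the additional term in $F_{n,2}$ is at least
\[
-\frac n2\chi\tau\,(z_2z_1^{n-1}+z_1z_2^{n-1})\ge-\frac n2\chi\tau\,(z_1^n+z_2^n),
\]
which settles $\ell=2$. Consequently, for $n+\ell\ge4$,
\[
I[F_{n,\ell}]\ge\mu_0F_{n,\ell}(1)\ge\mu_0F_4(1)=\mu_0(4\chi-2\chi^2)
\ge\tfrac72\chi\mu_0\ge2\chi\mu_2 .\qedhere
\]
\end{proof}

\section{The linearized Landau operator}\label{sec:L}

Letting $\theta\to0$ in~\eqref{eq:maintheta} would give~\eqref{eq:mainL} with
the smaller constant $\av\Phi N$. To reach the optimal one, we take the grazing
limit in the eigenvalues. A factor $\tau$ appears, and we apply
Lemma~\ref{lem:crit} again after removing it.

It is enough to prove the inequalities for polynomials $h$. Indeed
$\Phi(r)\le C(1+r^2)$, so the forms are continuous on $\mathcal H$. Polynomials
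are dense in $\mathcal H$: smooth compactly supported functions are dense, and
their Hermite expansions converge in the Gaussian Sobolev space $H^3(M)$, which
embeds in $\mathcal H$.

\begin{lemma}[Grazing limit]\label{lem:graz}
Let $h$ be a polynomial and $0\le\Phi(r)\le C(1+r^2)$. Then
\begin{equation}\label{eq:graz}
D^{\La}_\Phi(h)=2(N-1)\lim_{\theta\to0}\frac{D^\theta_\Phi(h)}{x_1}.
\end{equation}
For $0<\kappa<1$, with $\delta=\ell(\ell+N-2)/(N-1)$, one has
\begin{gather*}
D^{\La}_{\Phi_\kappa}(h)=(N-1)\,\tau\sum_{n,Y}\Lambda^{\La}_{n,\ell}(\kappa)\,
f_{n,Y}(\kappa)^2,\\
\Lambda^{\La}_{n,\ell}=m(1+\kappa)(1-\kappa^{m-2})+\delta\,\tau\,(1+\kappa^{m-2})
\ \ge0 .
\end{gather*}
\end{lemma}

\begin{proof}
The limit~\eqref{eq:graz} is the usual one, as in~\cite[Section~3]{BM}. Write
$\sigma=\cos\theta\,\frac{v-v_*}{|v-v_*|}+\sin\theta\,\mathbf n$, with
$\mathbf n$ uniform on the unit sphere of $(v-v_*)^\perp$. Then
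\[
h'+h'_*-h-h_*=\frac\theta2\,|v-v_*|\ \mathbf n\cdot[\nabla h-(\nabla h)_*]
+O(\theta^2),
\]
with a remainder of polynomial growth in $v,v_*$. The mean of
$\mathbf n\otimes\mathbf n$ is $\Pi_{(v-v_*)^\perp}/(N-1)$, and
$x_1\sim\theta^2/4$. This gives~\eqref{eq:graz}.

Next, $\rho_1^2=1-(1-\kappa^2)x_1$ and $\rho_2^2=\kappa^2+(1-\kappa^2)x_1$. As
$\theta\to0$ we have $\varphi_1^2\sim\tau^2x_1$ and
$\varphi_2^2\sim\tau^2x_1/\kappa^2$. Since $P_\ell'(1)=\delta$, it follows that
$\Lambda_{n,\ell}/x_1\to\frac\tau2\Lambda^{\La}_{n,\ell}$. We conclude by
Lemma~\ref{lem:diag}.
\end{proof}

\begin{lemma}[Monotonicity in the grazing limit]\label{lem:monoL}
For every polynomial $h$, the function
$\kappa\mapsto\tau^{-1}D^{\La}_{\Phi_\kappa}(h)$ is non-increasing on $[0,1)$.
\end{lemma}

\begin{proof}
The function is continuous at $0$. We apply Lemma~\ref{lem:crit} with
$A_n=\Lambda^{\La}_{n,\ell}$ and $w_n=(m+2)/2$. This $w_n$ is at least the
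harmonic mean used in Lemma~\ref{lem:mono}, so~\eqref{eq:w} holds. It remains to
check~\eqref{eq:crit}.

Let $n=0$. If $\ell\le1$, then $A_0=0$. If $m=\ell\ge2$, then $\delta\ge m$ and
\[
A_0=2m(1-\kappa^{m-1})+(\delta-m)\,\tau\,(1+\kappa^{m-2}).
\]
Both terms are non-increasing in $\kappa$, the second because
$(m-2)\tau\kappa^{m-3}\le1$. So~\eqref{eq:crit} holds.

Let $n\ge1$. The left-hand side of~\eqref{eq:crit}, divided by $1+\kappa$,
equals
\[
\frac{m(m-2)}2(1+\kappa)^2\kappa^{m-4}
+\delta\Big[1+\kappa^{m-2}-(m-2)\tau\kappa^{m-3}-\frac m2\tau^2\kappa^{m-4}\Big].
\]
For $m\ge5$ we have $m/2\le\binom{m-2}2$, and the binomial expansion of
$1=(\kappa+\tau)^{m-2}$ shows that the bracket is non-negative. For $m=4$ the
bracket is $2\kappa^2-\tau^2\ge-1$, while $\delta\le4$ and the first term is at
least $4$. For $m=3$ we have $\delta=1$ and the expression equals $6+2\kappa$.
For $m=2$ we have $\delta=0$ and it vanishes.
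\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:L}]
With the notation of~\eqref{eq:sub}, Lemma~\ref{lem:monoL} gives
\[
D^{\La}_{\Psi_\lambda}(h)\ge(1-\tau^{N/2+1})\,D^{\La}_1(h)
=\av{\Psi_\lambda}{N+2}\,D^{\La}_1(h).
\]
Inequality~\eqref{eq:mainL} follows as in Section~\ref{sec:B}.

For optimality, let $\mathbf a(z)=\Phi(|z|)\,|z|^2\,\Pi_{z^\perp}$ and expand
the square:
\[
D^{\La}_\Phi(h)=\int(\mathbf a*M)\nabla h\cdot\nabla h\,M\,dv
-\iint\mathbf a(v-v_*)\nabla h\cdot(\nabla h)_*\,MM_*\,dv_*\,dv .
\]
The matrix $\mathbf a*M$ is continuous, and by isotropy
\[
(\mathbf a*M)(0)=\frac{N-1}N\,\E\big[|Z_N|^2\Phi(|Z_N|)\big]\,I
=(N-1)\,\av\Phi{N+2}\,I .
\]
Take $h_\varepsilon(v)=g(v/\varepsilon)$ with $0\ne g\in C_c^\infty(\R^N)$. The
double integral is $O(\varepsilon^{2N})$. Hence
\[
\varepsilon^{2-N}D^{\La}_\Phi(h_\varepsilon)\longrightarrow
(N-1)\,\av\Phi{N+2}\,M(0)\int|\nabla g|^2\,dv ,
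\]
and $D^{\La}_\Phi(h_\varepsilon)/D^{\La}_1(h_\varepsilon)\to\av\Phi{N+2}$.

Finally, $\frac12\sin^2\theta/x_1\to2$ as $\theta\to0$. By~\eqref{eq:graz} and
the discussion following~\eqref{eq:WCU}, the gap of $D^{\La}_1$ is $4(N-1)$, and
it is attained at $v_1(|v|^2-N-2)$. The lower bound in~\eqref{eq:gapLN} now
follows from~\eqref{eq:mainL}. The same test function gives the upper bounds
in~\eqref{eq:gapLN} and~\eqref{eq:gapL3}. The lower bound in~\eqref{eq:gapL3} is
the limit of Lemma~\ref{lem:gap3} under~\eqref{eq:graz}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} C.~Baranger and C.~Mouhot.
Explicit spectral gap estimates for the linearized Boltzmann and Landau
operators with hard potentials.
{\it Rev. Mat. Iberoam.} 21 (2005), 819--841.

\bibitem{BCL} M.~Bisi, J.~A.~Ca\~nizo and B.~Lods.
Entropy dissipation estimates for the linear Boltzmann operator.
{\it J. Funct. Anal.} 269 (2015), 1028--1069.

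\bibitem{Bob} A.~V.~Bobylev.
The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell
molecules.
{\it Soviet Sci. Rev. Sect. C Math. Phys. Rev.} 7 (1988), 111--233.

\bibitem{BoMo} A.~V.~Bobylev and E.~Mossberg.
On some properties of linear and linearized Boltzmann collision operators for
hard spheres.
{\it Kinet. Relat. Models} 1 (2008), 521--555.

\bibitem{CCL} E.~A.~Carlen, M.~C.~Carvalho and M.~Loss.
Spectral gaps for reversible Markov processes with chaotic invariant measures:
the Kac process with hard sphere collisions in three dimensions.
{\it Ann. Probab.} 48 (2020), 2807--2844.

\bibitem{ChCo} S.~Chapman and T.~G.~Cowling.
{\it The Mathematical Theory of Non-Uniform Gases}, third edition.
Cambridge University Press, 1970.

\bibitem{Grad} H.~Grad.
Asymptotic theory of the Boltzmann equation, II.
In {\it Rarefied Gas Dynamics}, Vol.~I, Academic Press, 1963, 26--59.

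\bibitem{GS} P.~T.~Gressman and R.~M.~Strain.
Global classical solutions of the Boltzmann equation without angular cut-off.
{\it J. Amer. Math. Soc.} 24 (2011), 771--847.

\bibitem{Kar} I.~Karlin.
Bargmann--Fock representation and global estimates for the linearized
hard-sphere Boltzmann operator.
arXiv:2609.09548 (2026).

\bibitem{LMPX} N.~Lerner, Y.~Morimoto, K.~Pravda-Starov and C.-J.~Xu.
Phase space analysis and functional calculus for the linearized Landau and
Boltzmann operators.
{\it Kinet. Relat. Models} 6 (2013), 625--648.

\bibitem{Mo1} C.~Mouhot.
Explicit coercivity estimates for the linearized Boltzmann and Landau operators.
{\it Comm. Partial Differential Equations} 31 (2006), 1321--1348.

\bibitem{Mo2} C.~Mouhot.
Rate of convergence to equilibrium for the spatially homogeneous Boltzmann
equation with hard potentials.
{\it Comm. Math. Phys.} 261 (2006), 629--672.

\bibitem{MS} C.~Mouhot and R.~M.~Strain.
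Spectral gap and coercivity estimates for linearized Boltzmann collision
operators without angular cutoff.
{\it J. Math. Pures Appl.} 87 (2007), 515--535.

\bibitem{Shi} B.~D.~Shizgal.
Variational estimates of the spectral gap and eigenvalue spectra of the
linearized and linear Boltzmann hard sphere collision operators.
{\it J. Comput. Theor. Transp.} 44 (2015), 231--253.

\bibitem{Sze} G.~Szeg\H{o}.
{\it Orthogonal Polynomials}, fourth edition.
American Mathematical Society, 1975.

\bibitem{WCU} C.~S.~Wang Chang and G.~E.~Uhlenbeck.
The kinetic theory of gases.
In {\it Studies in Statistical Mechanics}, Vol.~V, North-Holland, 1970.

\bibitem{ZG} C.~Zhang and I.~M.~Gamba.
Spectral gap computations for linearized Boltzmann operators.
arXiv:1807.09868 (2018).

\end{thebibliography}

\end{document}
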